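\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\newtheorem{de}{Definition}
\newtheorem{thm}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{rem}[de]{Remark}
\newtheorem{exam}[de]{Example}
\newcommand{\T}{\mathrm{T}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Conditionals and the limits of Kripke's theory of truth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine which connectives and quantifiers are compatible with a transparent truth predicate, for an arbitrary lattice of truth values. We prove a converse to Kripke's theorem. On sufficiently large domains, a scheme has a fixed point over every ground model iff it is monotone in a stratified sense, and this holds iff it does not define a conditional obeying two elementary laws. For continuous real-valued schemes the criterion is already exact on the natural numbers. We derive explicit classifications of the admissible operators in possible world semantics and in degree semantics.
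\end{abstract}

\section{Introduction}
\citet{kri75} showed that a language can contain its own truth predicate, provided that its connectives and quantifiers are monotone in the information order. The proviso excludes every reasonable conditional, and much of the later literature tries to get round it. Some authors keep truth transparent and pass to richer spaces of values \citep{bra83,fie08,bac13}. Others have studied the real-valued \L ukasiewicz conditional, which turns out to admit no standard model \citep{res92,hps00}. \citet{ste24} keeps the deduction theorem and gives up transparency. He traces the difficulty to the non-monotonicity of conditionals and restricted quantifiers, and seeks a treatment of non-monotone notions in general.

Behind this work lies a question that no single construction can answer: exactly which notions can be added to Kripke's theory? \citet{gb93} observed that monotonicity is not literally necessary, and asked for a characterization of the schemes that have a fixed point over every ground model. \citet{mar07} gave one for three-valued propositional schemes with constants. But the semantics proposed for conditionals have infinitely many values, and their hardest paradoxes involve quantifiers. For such schemes we know of no necessary and sufficient condition in the literature.

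The aim of this paper is to give one. We assume only that $\wedge,\vee,\forall,\exists$ are the meets and joins of a lattice of truth values. The lattice may have any size and need not be distributive, and the other connectives and generalized quantifiers are arbitrary. Our main result, Theorem \ref{main}, says that on a sufficiently large domain three conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every ground model has a transparent truth predicate;
\item the scheme is monotone with respect to a well-ordered sequence of relations, each of which plays the part of Kripke's information order at one level;
\item on no interval $[l,u]$ of tuples of truth values, with $l\neq u$, does the scheme define an operation satisfying $(x\Rightarrow x)=u$ and $(u\Rightarrow l)=l$.
\end{enumerate}
So wherever transparent truth is always available, an iterated form of Kripke's construction supplies it. And conditionals are not one obstacle among many: whenever the scheme fails, it defines one. Theorem \ref{omega} shows that for continuous real-valued schemes, and more generally for compact ones, the same equivalence holds on the natural numbers.

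Two of our tools have a history. The step from (ii) to (i) adapts the normal structure argument of \citet{kir65}, in the abstract form due to \citet{pen79}, \citet{jmp86} and \citet{kp18}. Ordinal-indexed families of preorders were used for a related sufficient condition by \citet{er15}. The paradox that we extract from a conditional is a version of the familiar revenge argument with a strongest determinacy operator \citep[cf.][]{fie08}. What is new is that the two arguments meet exactly: where the first breaks down, it leaves behind the conditional needed for the second.

\paragraph{Plan of the paper}
Section \ref{schemes} introduces schemes and reduces the existence of truth predicates to the solvability of systems of equations. Section \ref{notions} defines stratified monotonicity and the relevant notion of a conditional. In Section \ref{positive} we construct fixed points, and in Section \ref{converse} we prove the converse, including a version for classical ground models. Section \ref{standard} treats the natural numbers. Section \ref{apps} works out the criterion for possible world semantics and degree semantics, and shows that the assumption on the size of the domain cannot be dropped.

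\section{Schemes and the Fixed-Point Property}\label{schemes}
We work in ZFC. Throughout, $D$ is an infinite set, the domain of quantification, and $\kappa=|D|$.

\begin{de}[Scheme]
Let $A$ be a lattice with bounds $0\neq1$ in which every $D$-indexed family has a meet and a join. An operation of type $\langle n_1,\dots,n_k\rangle$ is a function
\[o:A^{D^{n_1}}\times\dots\times A^{D^{n_k}}\to A.\]
A scheme is a pair $(A,O)$, where $O$ is a set of at most $\kappa$ operations that contains binary meet and join, $\wedge$ and $\vee$, and $D$-indexed meet and join, $\forall$ and $\exists$.
\end{de}

Operations of type $\langle0,\dots,0\rangle$ are connectives; the others are generalized quantifiers. The definition covers the strong Kleene scheme, the Belnap--Dunn scheme and the usual fuzzy logics. It also covers intensional semantics, since we may take $A$ to be a lattice of propositions.

A language for the scheme has the members of $O$ as logical symbols. It has at most $\kappa$ non-logical symbols, among them a unary predicate $\T$ and, as in \citet{ste24}, a name for every object.

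\begin{de}[Ground model, Fixed-point property]
A ground model for such a language interprets names and function symbols on $D$ in the usual way, interprets each $n$-ary predicate other than $\T$ by a function $D^n\to A$, and fixes an injective coding $\varphi\mapsto\gn\varphi$ of sentences by elements of $D$. It is classical if its predicates take only the values $0$ and $1$.

An interpretation $t\in A^D$ of $\T$ gives each sentence a value $|\varphi|_t$. We call $t$ a fixed point if $t(\gn\varphi)=|\varphi|_t$ for all sentences $\varphi$, and $t(d)=0$ whenever $d$ is not a code. The scheme has the fixed-point property if every ground model, for every language, has a fixed point.
\end{de}

Since the semantics is compositional, truth is transparent at a fixed point. It will be convenient to remove the syntax from the problem.

\begin{de}[Term, System]
The terms on $A^I$ are the functions $A^I\to A$ generated from the projections and the constant functions by applying operations of $O$ pointwise. A system is a family of equations $x_i=p_i(x)$, $i\in I$, where $|I|\leq\kappa$ and each $p_i$ is a term on $A^I$.
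\end{de}

A term is given by a well-founded tree with at most $\kappa$ nodes. Terms are closed under composition, and under meets and joins of at most $\kappa$ terms.

\begin{lem}\label{sys}
A scheme has the fixed-point property iff every system has a solution. If every classical ground model has a fixed point, then every system whose only constants are $0$ and $1$ has a solution.
\end{lem}
\begin{proof}
By induction on the sentence $\varphi$, the map $t\mapsto|\varphi|_t$ is a term on $A^D$. So the fixed points over a ground model are the solutions of a system.

Conversely, take a system and introduce an unknown for each node of each of its terms. We obtain an equivalent system, indexed by some $I\subseteq D$, in which each equation either has the form $x_i=a$ or equates $x_i$ with one operation applied to unknowns. (Write $x_j$ as $x_j\wedge x_j$ where necessary.) Choose a language with a unary predicate $P$ and, for each $o\in O$ of type $\langle n_1,\dots,n_k\rangle$, function symbols $g_{o,m}$ of arity $1+n_m$ for $1\leq m\leq k$. Fix a coding. If the $i$th equation is $x_i=a$, let $\sigma_i$ be $P(i)$ and give it the value $a$. If its operation is $o$, let $\sigma_i$ be
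\[o\,\bar y_1\dots\bar y_k\,\bigl(\T g_{o,1}(i,\bar y_1),\dots,\T g_{o,k}(i,\bar y_k)\bigr),\]
and let $g_{o,m}(i,\bar d)$ denote $\gn{\sigma_j}$, where $x_j$ occupies the argument place $(m,\bar d)$ of that equation. Give $P$ the value $0$ elsewhere and extend the functions arbitrarily. If $t$ is a fixed point, then $x_i=t(\gn{\sigma_i})$ solves the system. If the constants are $0$ and $1$, the ground model is classical.
\end{proof}

The proof allows any further vocabulary. In particular, for $D=\omega$ the ground model can be taken to expand the standard model of arithmetic.

\section{Monotonicity and Conditionals}\label{notions}
From now on $A$ is a complete lattice, unless we say otherwise. This is automatic if $|A|\leq\kappa$.

An \emph{interval} is a set $[a,b]=\{x\mid a\leq x\leq b\}$ with $a\leq b$. A \emph{box} is an interval of a power $A^I$, that is, a product $B=\prod_iB_i$ of intervals of $A$. By completeness, a non-empty intersection of boxes is a box, and a chain of boxes has non-empty intersection.

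\begin{de}[Polynomial]
The polynomials on $A^I$ are generated like the terms, except that pointwise meets and joins of arbitrary families are also allowed. A map $A^I\to A^J$ is polynomial if all its coordinates are.
\end{de}

Polynomial maps are closed under composition. On a large domain they can be expressed in the object language.

\begin{lem}\label{small}
If $I\neq\emptyset$ and $|A^I|\leq\kappa$, then every polynomial on $A^I$ is a term.
\end{lem}
\begin{proof}
Consider a family of terms on $A^I$. For each $x\in A^I$ and each value that some member takes at $x$, choose one such member. The chosen subfamily has at most $\kappa$ members, and it has the same meet and join as the original family.
\end{proof}

\begin{de}[Compatible relation]
A relation $\rho\subseteq A^2$ is compatible if it is reflexive, is closed under arbitrary meets and joins in $A^2$, and is preserved by every $o\in O$. The last condition means that $o(x)\mathrel\rho o(y)$ whenever $x\mathrel\rho y$, where tuples are compared coordinatewise.
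\end{de}

Compatible relations are preserved by all polynomials. They are closed under converse, composition and intersection.

\begin{lem}\label{sections}
\begin{enumerate}[label=(\alph*)]
\item If $\rho$ is compatible and $c\in A$, then $\{x\mid c\mathrel\rho x\}$ and $\{x\mid x\mathrel\rho c\}$ are intervals.
\item For $x,y\in A^I$, the relation $\{(p(x),p(y))\mid p\text{ a polynomial on }A^I\}$ is compatible and contains every pair $(x_i,y_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first set contains $c$ and is closed under non-empty meets and joins. So it has a least element $a$ and a greatest element $b$. If $a\leq x\leq b$, then $(c,x)=(c,a)\vee((c,b)\wedge(x,x))\in\rho$. For the second set use the converse of $\rho$. Part (b) is immediate from the definition of polynomials.
\end{proof}

Kripke's information order has two relevant features. Every interval of truth values has a least informative element, and no two values are equally informative. We keep both features, but allow several relations to share the work.

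\begin{de}[Stratified monotonicity]
Let $X$ be an interval of $A$ and $\rho\subseteq A^2$. An element $c\in X$ is a $\rho$-root of $X$ if $c\mathrel\rho x$ for all $x\in X$. The interval is $\rho$-flat if $X^2\subseteq\rho$. A well-ordered sequence $(\rho_\alpha)_{\alpha<\lambda}$ is a stratification if
\begin{enumerate}[label=(\roman*)]
\item for each $\alpha<\lambda$, every interval that is $\rho_\beta$-flat for all $\beta<\alpha$ has a $\rho_\alpha$-root;
\item every interval that is $\rho_\alpha$-flat for all $\alpha<\lambda$ is a singleton.
\end{enumerate}
A scheme is stratified monotone if it has a stratification consisting of compatible relations.
\end{de}

\begin{exam}\label{basic}
Let $K=\{0,\half,1\}$. The information order $\sqsubseteq$, in which $\half$ lies below the incomparable values $0$ and $1$, is a stratification of length one. So is the lattice order of any complete lattice. On $[0,1]$, the relations $|x-y|\leq2^{-n-1}$ for $n<\omega$ form a stratification, with midpoints as roots.
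\end{exam}

We now turn to the opposing notion.

\begin{de}[Conditional]
A box $B=[l,u]\subseteq A^I$ carries a conditional if $l\neq u$ and there is a polynomial map ${\Rightarrow}:A^I\times A^I\to A^I$, with values in $B$, such that
\begin{flalign*}
&(\text{\sc Identity})&&(x\Rightarrow x)=u\quad\text{for all }x\in B;&&\\
&(\text{\sc Falsity})&&(u\Rightarrow l)=l.&&
\end{flalign*}
\end{de}

Here $u$ and $l$ act as truth and falsity. Passing to $x\Rightarrow(x\wedge y)$, we may assume in addition that the value is $u$ whenever $x\leq y$ in $B$. The operation then has the classical truth table on $\{l,u\}$. Nothing like contraction or the deduction theorem is required. The \L ukasiewicz conditional satisfies both laws with $B=A$. So does Nelson's conditional on the lattice of propositions of any of Stern's supervaluation structures.

\section{Kripkean Fixed Points}\label{positive}
Kripke's construction can be viewed as narrowing down the possible values of each sentence until no further progress is made, and then choosing the least informative value that is left. For a stratified monotone scheme we alternate these two steps.

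\begin{prop}\label{fix}
If a scheme is stratified monotone, then every polynomial map $F:A^I\to A^I$ has a fixed point, for every set $I$. In particular, the scheme has the fixed-point property.
\end{prop}
\begin{proof}
Call a box $B$ invariant if $F[B]\subseteq B$. We show that every invariant box other than a singleton properly contains an invariant box.

Let $H=[\bigwedge F[B],\bigvee F[B]]$ be the least box containing $F[B]$. Then $H\subseteq B$, and hence $F[H]\subseteq F[B]\subseteq H$. If $H\neq B$ we are done.

Suppose that $H=B$. As $B$ is not a singleton, there is a least $\alpha$ such that some $B_i$ is not $\rho_\alpha$-flat. Write $\rho=\rho_\alpha$. By the choice of $\alpha$, every $B_i$ has a $\rho$-root. The set of these roots is
\[C_i=B_i\cap\bigcap_{x\in B_i}\{c\mid c\mathrel\rho x\},\]
which is an interval by Lemma \ref{sections}(a). So $C=\prod_iC_i$ is a box, and $C\neq B$ because some $B_i$ is not flat.

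Let $c\in C$. For all $x\in B$ we have $c\mathrel\rho x$, and therefore $F(c)\mathrel\rho F(x)$. Thus the box $\{y\mid F(c)\mathrel\rho y\}$ contains $F[B]$, and so it contains $H=B$. Since $F(c)\in B$, this says that $F(c)\in C$. Hence $C$ is invariant.

Now start with $A^I$, apply this step repeatedly, and take intersections at limits. All boxes obtained are invariant, and the sequence decreases strictly until it reaches a singleton. Its element is a fixed point. The last claim follows by Lemma \ref{sys}.
\end{proof}

\begin{rem}
For the strong Kleene scheme, stratified by $\sqsubseteq$, the construction returns Kripke's minimal fixed point. Passing from $B$ to $H$ never discards a fixed point, and the root step selects the $\sqsubseteq$-least element of the remaining box. For the other two stratifications in Example \ref{basic} we recover the existence of fixed points for order-preserving maps, and for maps that are non-expansive in the supremum metric \citep{sin79,soa79}.
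\end{rem}

\section{A Converse to Kripke's Theorem}\label{converse}
Suppose that we try to build a stratification and fail. We first show that the intervals on which we get stuck carry a conditional.

\begin{de}[Stuck set]
A non-empty set $\mathcal I$ of non-singleton intervals of $A$ is stuck if, for every compatible $\rho$ such that all members of $\mathcal I$ have a $\rho$-root, all members of $\mathcal I$ are $\rho$-flat.
\end{de}

\begin{lem}\label{stuck}
If a scheme is not stratified monotone, then it has a stuck set. If $\mathcal I$ is stuck, then the product of its members carries a conditional.
\end{lem}
\begin{proof}
Suppose that no set is stuck. Given $\rho_\beta$ for $\beta<\alpha$, let $\mathcal I_\alpha$ be the set of non-singleton intervals that are flat for all of them. If $\mathcal I_\alpha\neq\emptyset$, choose a compatible $\rho_\alpha$ for which all its members have roots but some member is not flat. The sets $\mathcal I_\alpha$ decrease strictly, so one of them is empty. Singletons have roots by reflexivity, and we have obtained a stratification.

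Now let $\mathcal I=\{[l_i,u_i]\mid i\in I\}$ be stuck, and put $B=[l,u]\subseteq A^I$. For $c\in B$ consider
\[\rho_c=\{(p(c,c),p(u,l))\mid p\text{ a polynomial on }A^I\times A^I\}.\]
By Lemma \ref{sections}(b), this relation is compatible and contains $(c_i,u_i)$ and $(c_i,l_i)$ for every $i$. By Lemma \ref{sections}(a), $c_i$ is a $\rho_c$-root of $[l_i,u_i]$. Since $\mathcal I$ is stuck, all these intervals are $\rho_c$-flat. In particular $(u_i,l_i)\in\rho_c$, so there are polynomials $q_{c,i}$ with
\[q_{c,i}(c,c)=u_i\qquad\text{and}\qquad q_{c,i}(u,l)=l_i.\]
Define
\[(x\Rightarrow y)_i=l_i\vee\Bigl(u_i\wedge\bigvee_{c\in B}q_{c,i}(x,y)\Bigr).\]
The joinand with $c=x$ gives \textsc{Identity}. At $(u,l)$ every joinand equals $l_i$, which gives \textsc{Falsity}.
\end{proof}

Next we turn a conditional into a paradox. For $a\in A^I$ and $b\in A$ define the polynomials
\[m_{a,b}=\bigwedge\{p\mid p(a)\geq b\},\qquad M_{a,b}=\bigvee\{p\mid p(a)\leq b\},\]
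where $p$ ranges over the polynomials on $A^I$. Given a box $B=[l,u]\subseteq A^I$, put
\[\Delta(x)_i=l_i\vee m_{u,u_i}(x),\qquad N(x)_i=u_i\wedge M_{u,l_i}(x),\qquad L_B=N\circ\Delta.\]
Since constants are polynomials, $\Delta$ and $N$ take values in $B$. Moreover $\Delta(u)=u$ and $N(u)=l$, so $L_B(u)=l$. One may read $\Delta$ as the strongest definable notion of determinate truth on $B$, and $N$ as the weakest negation. The equation $x=L_B(x)$ then says that $x$ is not determinately true.

\begin{lem}\label{liar}
If $B$ carries a conditional, then $L_B$ has no fixed point.
\end{lem}
\begin{proof}
The polynomial $y\mapsto(y\Rightarrow l)_i$ has value $l_i$ at $u$ and value $u_i$ at $l$. By the definition of $N$ it follows that $N(l)=u$.

Suppose that $L_B(x)=x$, so that $x\in B$. Consider the polynomial map
\[p(y)=N\bigl(y\Rightarrow L_B(y)\bigr).\]
We have
\[p(u)=N(u\Rightarrow l)=N(l)=u,\qquad p(x)=N(x\Rightarrow x)=N(u)=l.\]
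The first equation shows that $m_{u,u_i}\leq p_i$ for each $i$. The second then yields $\Delta(x)=l$. Hence $x=N(l)=u$. But $L_B(u)=l\neq u$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $(A,O)$ be a scheme with $|D|\geq2^{|A|}$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the scheme has the fixed-point property;
\item the scheme is stratified monotone;
\item no box carries a conditional.
\end{enumerate}
For complete $A$ and any infinite $D$, (ii) and (iii) are equivalent and imply (i).
\end{thm}
\begin{proof}
Proposition \ref{fix} shows that (ii) implies (i). Together with Lemma \ref{liar}, it shows that (ii) implies (iii). By Lemma \ref{stuck}, (iii) implies (ii). None of this uses the size of $D$.

Suppose that (ii) fails. By Lemma \ref{stuck}, some box $B\subseteq A^I$ with $0<|I|\leq|A|^2$ carries a conditional. The cardinal $|A^I|$ is finite or equal to $2^{|A|}$. So, by Lemma \ref{small}, the equation $x=L_B(x)$ is a system. It has no solution by Lemma \ref{liar}, and (i) fails by Lemma \ref{sys}.
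\end{proof}

If $O$ consists of $\forall$, $\exists$ and countably many connectives, the compatible relations do not depend on $D$. Such a scheme therefore has fixed points over all ground models on all infinite domains iff it is stratified monotone.

Kripke himself considered only classical ground models. This makes a difference, because troublesome values may then be avoidable. Call a subset of $A$ a \emph{subscheme} if it contains $0$ and $1$ and is closed under $O$ and under all meets and joins. We equip it with the restricted operations.

\begin{prop}\label{classical}
Let $|D|\geq2^{|A|}$. Every classical ground model has a fixed point iff some subscheme is stratified monotone.
\end{prop}
\begin{proof}
A classical ground model is a ground model for every subscheme. So the right-to-left direction follows from Proposition \ref{fix}.

Suppose that no subscheme is stratified monotone. For $G\subseteq A$ let $A_G$ be the least subscheme containing $G$. The proof of Theorem \ref{main} gives a system $E_G$, with at most $|A|^2$ unknowns and with constants from $A_G$, that has no solution in $A_G$. Each element of $A_G$ is the value of a variable-free term with constants in $G\cup\{0,1\}$. So we may assume that $E_G$ uses only these constants.

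We build one system in stages $\alpha<|A|^+$. At stage $\alpha$, for every $G\subseteq A$ and every map $h$ from $G$ to the unknowns of earlier stages, we add a fresh copy of $E_G$ in which each constant $a\in G$ is replaced by the unknown $h(a)$. Put $\mu=\max(\aleph_0,2^{|A|})$. Since $\mu^{|A|}=\mu$ and $|A|^+\leq\mu$, there are at most $\mu\leq\kappa$ unknowns altogether. The only constants left are $0$ and $1$.

Suppose that this system has a solution. Let $G_\alpha$ be the set of values of the unknowns introduced before stage $\alpha$. These sets increase, so $G_\alpha=G_{\alpha+1}$ for some $\alpha<|A|^+$. Let $G=G_\alpha$, and choose $h$ so that $h(a)$ has the value $a$ for each $a\in G$. The corresponding copy at stage $\alpha$ yields a solution of $E_G$ with values in $G_{\alpha+1}=G\subseteq A_G$. This is a contradiction. By Lemma \ref{sys}, some classical ground model has no fixed point.
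\end{proof}

\section{The Standard Model of Arithmetic}\label{standard}
In this section $D=\omega$. If $A$ is infinite, Theorem \ref{main} does not tell us whether a paradox already arises on this domain. We show that it does for a class that includes all continuous real-valued schemes.

\begin{de}[Compact scheme]
A scheme is compact if $A$ is a topologically closed sublattice of $[0,1]^\omega$ and every operation other than $\forall$ and $\exists$ is continuous in the product topology.
\end{de}

Here non-empty meets and joins are computed coordinatewise. A sublattice of $A^2$ is closed under them iff it is topologically closed. Indeed, an infinite meet or join is a limit of finite ones, and the limit of a convergent sequence is its limit superior. In particular, compatible relations are closed.

\begin{thm}\label{omega}
A compact scheme has the fixed-point property on $\omega$ iff it is stratified monotone, iff no box carries a conditional.
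\end{thm}
\begin{proof}
By Theorem \ref{main}, it suffices to find an unsolvable system when the scheme is not stratified monotone. Let $\mathcal I$ be a stuck set.

We first make it countable. Identify intervals with their pairs of endpoints, and choose a countable dense $\mathcal I_0\subseteq\mathcal I$. Suppose that all members of $\mathcal I_0$ have roots for a compatible $\rho$. Given $[a,b]\in\mathcal I$, take $[a_n,b_n]\in\mathcal I_0$ converging to it, with roots $c_n$. Passing to a subsequence, we may assume that $c_n\to c$. Then $c\in[a,b]$ and $(c,a),(c,b)\in\rho$, so $c$ is a root by Lemma \ref{sections}(a). Thus all members of $\mathcal I$ have roots, and so they are all flat. Hence $\mathcal I_0$ is stuck.

By Lemmas \ref{stuck} and \ref{liar}, there is now a box $B\subseteq A^I$, with $I$ countable, such that $L_B$ has no fixed point. It remains to show that the polynomials $m_{a,b}$ and $M_{a,b}$ are terms. We treat $m_{a,b}$; the other case is dual.

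Let $P$ be the least set of terms that contains the projections and a countable dense set of constants, including $0$ and $1$, and is closed under applying the continuous operations to families in which all but finitely many members are the constant $0$. Then $P$ is countable. For $x\in A^I$ let $R_x$ be the closure of $\{(p(a),p(x))\mid p\in P\}$. This is a closed reflexive sublattice of $A^2$. It is preserved by the continuous operations, because finitely supported families are dense. So $R_x$ is compatible. As it contains every $(a_i,x_i)$, it contains $(q(a),q(x))$ for every polynomial $q$.

Write $v(k)$ for the $k$th real coordinate of $v\in A$. For $n\geq1$ put
\[P_n=\{p\in P\mid p(a)(k)>b(k)-1/n\text{ for all }k<n\},\qquad f=\bigvee_{n\geq1}\bigwedge P_n.\]
Then $f$ is a term and $f(a)\geq b$, so $m_{a,b}\leq f$. Conversely, let $q$ be a polynomial with $q(a)\geq b$, and let $x\in A^I$. Choose $p_j\in P$ with $(p_j(a),p_j(x))\to(q(a),q(x))$. For each $n$, all but finitely many $p_j$ lie in $P_n$. Hence $(\bigwedge P_n)(x)\leq q(x)$. It follows that $f\leq q$, and so $f=m_{a,b}$.

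Thus $x=L_B(x)$ is an unsolvable system, and Lemma \ref{sys} applies.
\end{proof}

If a dense set of truth values is named by nullary connectives, every constant is a limit superior of named ones. The ground model without a fixed point can then be taken to be classical.

When the conditional is a connective on the whole unit interval, continuity is not needed. The next result is a counterpart, for all real-valued conditionals, of the theorem of \citet{res92} on \L ukasiewicz logic. Unlike that theorem, it allows non-arithmetical vocabulary in the ground model.

\begin{prop}\label{real}
Let $A=[0,1]$, and let $O$ contain a connective $\to$ with $(x\to x)=1$ for all $x$ and $(1\to0)=0$. Then the scheme lacks the fixed-point property on $\omega$.
\end{prop}
\begin{proof}
Let $\delta(x)$ be the infimum of $p(x)$ over all one-variable terms $p$ with $p(1)=1$. For each $r$ the infimum $\delta(r)$ is attained by such a term $p_r$, because terms are closed under countable meets. The term $y\mapsto p_r(y\vee r)$ has value $1$ at $1$, and value $\delta(r)$ at every $x\leq r$. So $\delta$ is non-decreasing. Let $Q$ be the countable set consisting of the rationals in $[0,1]$ and the discontinuities of $\delta$. Then
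\[\delta(x)\leq\bigwedge_{r\in Q}p_r(x\vee r)\leq\bigwedge_{r\in Q,\ r\geq x}\delta(r)=\delta(x),\]
so $\delta$ is a term.

Put $L(y)=(\delta(y)\to0)$ and $p(y)=((y\to L(y))\to0)$. Then $L(1)=0$ and $p(1)=1$. If $L(x)=x$, then $p(x)=0$. Hence $\delta(x)=0$ and $x=(0\to0)=1$, contradicting $L(1)=0$.
\end{proof}

One may wonder whether boxes are needed in Theorems \ref{main} and \ref{omega}, or whether intervals of $A$ would do. They are needed. A scheme can be safe against every paradox in one unknown and still succumb to the paradox of \citet{yab93}.

\begin{exam}[Yablo without a Liar]
Let $A=\omega\cup\{\omega\}$. Add to the lattice operations the predecessor function $s$, with $s(0)=0$ and $s(\omega)=\omega$, and for each $k<\omega$ the connective
\[n_k(x)=\begin{cases}k+1,&\text{if }x\leq k+1;\\k,&\text{otherwise.}\end{cases}\]
This scheme is isomorphic to a compact one. Consider the system
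\[x_k=n_k\Bigl(\bigvee_{m>k}s^{\,m-k-1}(x_m)\Bigr),\qquad k<\omega.\]
In a solution $x_k\in\{k,k+1\}$ for every $k$. Call $k$ true if $x_k=k+1$. The equations say that $k$ is true iff no $m>k$ is true, so there is no solution.

Nevertheless every polynomial $p:A\to A$ has a fixed point. Direct inspection shows that the relations
\[\rho_k=\{(a,b)\mid a=b\text{ or }a,b\leq k\}\cup\{(k,k+1)\},\qquad\sigma=\{(a,b)\mid a\leq b+1\}\]
are compatible, where $b+1$ is read as $\omega$ for $b=\omega$. If $p(0)=\omega$, then $0\mathrel\sigma\omega$ gives $p(\omega)=\omega$. Suppose that $p(0)=m<\omega$. Whenever $p(k)=m>k$, preservation of $\rho_k$ gives $p(k+1)=m$. So $p(m)=m$. By Lemma \ref{liar}, no interval of $A$ carries a conditional.
\end{exam}

\section{Possible Worlds and Degrees of Truth}\label{apps}
We now make the criterion explicit in the two settings in which conditionals have mostly been sought.

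\subsection{Possible world semantics}
Let $W$ be a non-empty set of worlds and $A=K^W$. An \emph{intensional Kleene scheme} is any scheme on $A$ that contains pointwise negation $\neg x=1-x$. Its other operations may be modal operators, variably strict conditionals or anything else.

A \emph{ranking} assigns to each world $w$ an ordinal $r(w)$ and a relation $\preceq_w$, which is either $\sqsubseteq$ or its converse $\sqsupseteq$. For $x,y\in A$ write $x\sqsubseteq_\alpha y$ if
\[x(w)=y(w)\text{ whenever }r(w)<\alpha,\quad\text{and}\quad x(w)\preceq_wy(w)\text{ whenever }r(w)=\alpha.\]

\begin{prop}\label{worlds}
An intensional Kleene scheme is stratified monotone iff there is a ranking such that all its operations preserve every $\sqsubseteq_\alpha$.
\end{prop}
\begin{proof}
Let $\tau$ be the relation $|a-b|\leq\half$ on $K$. There are exactly five reflexive sublattices of $K^2$ that are closed under negation: the identity, $\sqsubseteq$, $\sqsupseteq$, $\tau$ and $K^2$. Indeed, one that contains $(0,1)$ or $(1,0)$ is all of $K^2$. Any other is determined by whether it contains $(\half,1)$ and whether it contains $(1,\half)$.

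Suppose that a ranking as described is given. The relations $\sqsubseteq_\alpha$ are then compatible, and so are
\[\tau_\alpha=(\sqsubseteq_\alpha\circ\sqsupseteq_\alpha)\cap(\sqsupseteq_\alpha\circ\sqsubseteq_\alpha).\]
The relation $\tau_\alpha$ requires equality at worlds of rank below $\alpha$, requires $\tau$ at worlds of rank $\alpha$, and imposes nothing elsewhere. We claim that $\tau_0,\sqsubseteq_0,\tau_1,\sqsubseteq_1,\dots$ is a stratification. Intervals of $A$ are products of intervals of $K$, and a $\sqsubseteq_\beta$-flat interval is a singleton at every world of rank $\beta$. Every interval of $K$ has a $\tau$-root, and every $\tau$-flat interval of $K$ has a root for both $\sqsubseteq$ and $\sqsupseteq$. The claim follows.

Conversely, suppose that the scheme is stratified monotone. Every compatible $\rho$ is the product of its projections $\rho_w=\{(x(w),y(w))\mid x\mathrel\rho y\}$. To see this, meet pairs in $\rho$ with the characteristic functions of single worlds, and take joins. Each $\rho_w$ is one of the five relations above.

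We assign ranks by recursion. Suppose that the ranks below $\alpha$ have been assigned, to a set $V\neq W$, and that $\sqsubseteq_\beta$ is compatible for all $\beta<\alpha$. Then agreement on $V$ is a compatible relation, namely $\theta=\bigcap_{\beta<\alpha}(\sqsubseteq_\beta\cap\sqsupseteq_\beta)$. Let $X$ be the interval that is $\{1\}$ at worlds in $V$ and $\{\half,1\}$ elsewhere. Let $\rho$ be the first relation of the stratification for which $X$ is not flat. Since $X$ has a $\rho$-root, $\rho_w$ is not the identity for any $w\notin V$. Since $X$ is not flat, $\rho_w\in\{\sqsubseteq,\sqsupseteq\}$ for some $w\notin V$. Give rank $\alpha$ to all such $w$, and put ${\preceq_w}=\rho_w$. At the remaining worlds $\rho_w\circ\rho_w=K^2$. Therefore ${\sqsubseteq_\alpha}=\theta\cap(\rho\circ\rho)$, which is compatible. Each step ranks at least one new world, so the recursion exhausts $W$.
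\end{proof}

Thus, on a large domain, there is exactly one way for an intensional language to accommodate transparent truth. The worlds must fall into well-ordered layers. The value of a compound at a world may depend arbitrarily on lower layers, must depend monotonically on its own layer, and must not depend on higher ones. With a single world, the result says that a connective or generalized quantifier can be added to the strong Kleene scheme iff it is monotone.

The next example is a simplified form of the constructions of \citet{bra83} and \citet{fie08}. It shows that Theorem \ref{main} needs some assumption on the size of $D$.

\begin{exam}[Conditionals on small domains]
Let $W=\kappa^+$. Put $(x\to y)(\alpha)=1$ if there is $\beta<\alpha$ such that $x(\gamma)\leq y(\gamma)$ for all $\gamma\in[\beta,\alpha)$, and put $(x\to y)(\alpha)=0$ otherwise. This value depends only on earlier worlds. So the intensional Kleene scheme with $\to$ has the fixed-point property, by Propositions \ref{worlds} and \ref{fix}. In this scheme \textsc{Identity} fails, but only at the world $0$.

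Now identify sequences that eventually agree. As $\kappa^+$ is regular, this respects $\neg$, $\to$ and $D$-indexed meets and joins. The quotient is a scheme, whose lattice we do not claim to be complete. Its systems can be solved by lifting them to $K^W$, so it has the fixed-point property. Yet it satisfies $(x\to x)=1$ and $(1\to0)=0$.

Any scheme with such a connective and the fixed-point property must have more truth values than there are objects. Otherwise Lemmas \ref{small} and \ref{liar} would apply with $B=A$.
\end{exam}

\subsection{Degree semantics}
\begin{prop}\label{degrees}
Let $A=[0,1]$, and let $O$ contain $1-x$ and the translations $\min(1,x+q)$ for rational $q\in[0,1]$. Then the scheme is stratified monotone iff every $o\in O$ is non-expansive, that is,
\[|o(x)-o(y)|\leq\sup_j|x_j-y_j|.\]
\end{prop}
\begin{proof}
Sufficiency follows from Example \ref{basic}. For necessity, let $\varepsilon_r$ be the relation $|x-y|\leq r$. Let $\rho$ be compatible. It is topologically closed, so $r=\max\{|x-y|\mid x\mathrel\rho y\}$ exists, and $\rho$ is preserved by all truncated real translations, upwards and downwards. Translating and negating a pair at distance $r$, we find that $\rho$ contains $(c,\min(1,c+r))$ and $(c,\max(0,c-r))$ for all $c$. By Lemma \ref{sections}(a), $\rho=\varepsilon_r$.

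A stratification by such relations must use arbitrarily small positive $r$. Otherwise some non-singleton interval is flat for all its relations with $r>0$. That interval has no $\varepsilon_0$-root, so one of the two conditions on a stratification fails. Finally, $\varepsilon_{nr}$ is the $n$-fold composite of $\varepsilon_r$. So $\varepsilon_s$ is compatible for a dense set of $s>0$, and every operation is non-expansive.
\end{proof}

By Theorem \ref{omega}, for continuous operations this is also the exact condition for the fixed-point property on $\omega$. It admits weighted averages, and hence a graded quantifier \textsf{Most}. It also admits the halved \L ukasiewicz conditional $1-\half\max(0,x-y)$. With $1$ as the only designated value, this conditional satisfies \textsc{Identity}, modus ponens and contraposition, and at a fixed point it validates both directions of the $\T$-scheme. The price is that $1\to0$ receives the value $\half$. By Proposition \ref{real}, no real-valued conditional that satisfies \textsc{Identity} can bring this value down to $0$ and retain the fixed-point property.

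\section{Conclusion and Outlook}
We have characterized the lattice-based schemes that admit transparent truth over every ground model. They are the schemes to which a stratified form of Kripke's construction applies, and every other scheme defines a conditional. This also sharpens the dilemma from which \citet{ste24} starts. Curry's paradox sets transparency against the deduction theorem. If one space of values is to serve for all ground models, transparency already conflicts with \textsc{Identity} and \textsc{Falsity}, and with nothing else.

Our results have two limits. First, the proofs use meets and joins throughout, so they do not classify extensions of the weak Kleene scheme or non-compositional supervaluation schemes. Second, when the domain is small relative to the space of values, we have an exact criterion only for compact schemes. In particular, we do not know whether Theorem \ref{omega} holds for arbitrary discontinuous connectives on $[0,1]$. It would also be interesting to have a comparable characterization for Stern's weaker requirement of naivity, which asks only that $\varphi$ and $\T\gn\varphi$ be true together at designated points.

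\end{document}
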